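\documentclass[reqno]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question A}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Littlewood's estimates with the optimal error term]{Littlewood's estimates in the hyperelliptic ensemble\\ with the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38, 11G20, 14G15, 42A10}
\keywords{Quadratic $L$-functions, hyperelliptic ensemble, argument function, extremal trigonometric polynomials, St\"ohr--Voloch method.}

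\begin{document}

\begin{abstract}
We revisit the bounds of Littlewood type for the modulus, the argument and the antiderivatives of the argument of a quadratic Dirichlet $L$-function over $\F_q[x]$ with conductor of degree $d$. For $q>10^6$ we reduce the relative error in these bounds from $O(\log\log d/\log d)$ to $O(d^{-2/3})$, which is best possible. Outside an explicit family of conductors the error is in fact negative. When $d$ is a large power of $q$, this gives the exact maximum over the ensemble. The proof combines one-sided approximation with the St\"ohr--Voloch method.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Under the Riemann hypothesis, Littlewood \cite{L} showed that $\log|\zeta(\frac12+it)|$ is at most a constant times $\log t/\log\log t$, and he obtained companion bounds for the argument $S(t)$ and its antiderivatives $S_n(t)$. The constants were later reduced by inserting extremal bandlimited functions in the explicit formula \cite{CS,CCM,CC}. The lower-order terms have also received attention. Carneiro and Milinovich \cite{CM} proved, on the same hypothesis, that
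\[
\log|\zeta(\tfrac12+it)|\le \frac{\log 2}{2}\frac{\log t}{\log\log t}+\Big(\frac{\log 2}{2}+\log^2 2+o(1)\Big)\frac{\log t}{(\log\log t)^2}.
\]
The positive second term is the price of estimating a sum over primes trivially.

\smallskip

Over function fields, bounds of this kind can be close to the truth. Ulmer \cite{Ulm}, following earlier work of Tate and Shafarevich \cite{TS}, gave families in which the order of vanishing at the central point meets the main term of the bound from the explicit formula. It is therefore meaningful to ask what the lower-order terms really are. We answer this for quadratic Dirichlet $L$-functions, over all but finitely many fields of odd cardinality.

\subsection{Quadratic $L$-functions in the hyperelliptic ensemble}

\subsubsection{Setup}
Let $q$ be a power of an odd prime $p$, let $d=2g+1\ge3$, and let $\mathcal H_d$ be the set of monic square-free polynomials of degree $d$ in $\F_q[x]$. Write $e(\theta)=e^{2\pi i\theta}$. For $D\in\mathcal H_d$ and $\chi_D=\big(\frac{D}{\cdot}\big)$, Weil's theorem gives
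\[
\mathcal L(u,\chi_D):=\sum_{f\ \mathrm{monic}}\chi_D(f)\,u^{\deg f}=\prod_{j=1}^{2g}\big(1-q^{1/2}e(-\theta_j)\,u\big),\qquad \theta_j\in\R/\Z;
\]
see \cite{Ros}. Let $S=S_0$ be the argument function $-\frac1\pi\arg\mathcal L(q^{-1/2}e(\theta),\chi_D)$ and, for $n\ge1$, let $S_n$ be the antiderivative of $S_{n-1}$ with mean value zero. With the conventions of \cite[Lemma 5]{CDDIR}, these functions are
\begin{equation}\label{Sn}
S_n(\theta,\chi_D)=-\frac1{(n+1)!}\sum_{j=1}^{2g}\mathcal B_{n+1}(\theta-\theta_j),
\end{equation}
where $\mathcal B_{n+1}$ is the periodic extension of the Bernoulli polynomial $B_{n+1}$ from $[0,1)$, except that $\mathcal B_1(0)=0$. Put
\[
A_n^{\pm}:=\frac{\pi^n}{2\,(n+1)!}\,\max_{0\le x\le1}\big(\mp B_{n+1}(x)\big),
\]
so that $A_0^\pm=\frac14$. The estimates that concern us are
\begin{align}
\log\big|\mathcal L\big(q^{-1/2}e(\theta),\chi_D\big)\big|&\le\Big(\frac{\log2}{2}+o(1)\Big)\frac{d}{\log_q d},\label{old1}\\
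\pm S_n(\theta,\chi_D)&\le\Big(\frac{A_n^\pm}{(2\pi)^n}+o(1)\Big)\frac{d}{(\log_q d)^{n+1}}.\label{old2}
\end{align}
The first is due to Florea \cite{Flo} and to Bucur, Costa, David, Guerreiro and Lowry-Duda \cite{BCDGL}. The second is the main result of Carneiro, Darbar, Das, Ismoilov and Ramos \cite[Theorems 2 and 3]{CDDIR}; for $n=0$ it refines a bound of Andrade, Gonek and Keating \cite{AGK}. In \cite{CDDIR} both terms $o(1)$ are shown to be $O(\log_q\log_q d/\log_q d)$.

\smallskip

In what follows, implied constants and the meaning of ``$d$ large'' may depend on $q$ and $n$, but not on $D$ or $\theta$.

\subsubsection{The optimal error term}
Our main result saves a power of $d$.

\begin{theorem}\label{Thm1}
Let $q>10^6$ and $n\ge0$. For $D\in\mathcal H_d$ and $\theta\in\R/\Z$,
\begin{align*}
\log\big|\mathcal L\big(q^{-1/2}e(\theta),\chi_D\big)\big|&\le\Big(\frac{\log2}{2}+O\big(d^{-2/3}\big)\Big)\frac{d}{\log_q d},\\
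\pm S_n(\theta,\chi_D)&\le\Big(\frac{A_n^\pm}{(2\pi)^n}+O\big(d^{-2/3}\big)\Big)\frac{d}{(\log_q d)^{n+1}}.
\end{align*}
In none of these inequalities can $O(d^{-2/3})$ be replaced by $o(d^{-2/3})$.
\end{theorem}

\subsubsection{The extremal polynomials}
Call $D\in\mathcal H_d$ {\it exceptional} if $d^2$ is a power of $q$ and
\[
D(x)=(x-c)^d+a(x-c)\qquad\text{with } a,c\in\F_q,\quad a^{d+1}=1.
\]
When $d$ is a power of $q$, these are the translates of $x^d\pm x$. All other polynomials stay below the main terms.

\begin{theorem}\label{Thm2}
Let $q>10^6$ and $n\ge0$, and let $d$ be large. If $D\in\mathcal H_d$ is not exceptional then, for all $\theta\in\R/\Z$,
\[
\log\big|\mathcal L\big(q^{-1/2}e(\theta),\chi_D\big)\big|\le\frac{\log2}{2}\,\frac{d}{\log_q(1.01\,d)},\qquad
\pm S_n(\theta,\chi_D)\le\frac{A_n^\pm}{(2\pi)^n}\,\frac{d}{\big(\log_q(1.01\,d)\big)^{n+1}}.
\]
\end{theorem}

In particular, these bounds hold on all of $\mathcal H_d$ unless $d^2$ is a power of $q$. In the remaining degrees the extremal problem can be solved exactly.

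\begin{theorem}\label{Thm3}
Let $q>10^6$ and let $d$ be large, with $d^2=q^N$ for an integer $N$. With $\phi$ denoting Euler's function, put
\[
\mathfrak m:=\frac1N\sum_{j\mid N,\ j\ \mathrm{odd}}\phi(j)\,\big(d^{1/j}-1\big).
\]
Then
\[
\max_{D\in\mathcal H_d}\max_\theta\big|\mathcal L\big(q^{-1/2}e(\theta),\chi_D\big)\big|=2^{\mathfrak m},\qquad
\max_{D\in\mathcal H_d}\sup_\theta|S(\theta,\chi_D)|=\frac{\mathfrak m}{2},
\]
and the highest multiplicity of a zero of $\mathcal L(u,\chi_D)$, for $D\in\mathcal H_d$, is $\mathfrak m$. In each case the maximizers are precisely the exceptional polynomials. They are also the maximizers of $\sup_\theta\pm S_n(\theta,\chi_D)$, for fixed $n$ and either sign.
\end{theorem}

\subsubsection{Small fields}
We have not been able to remove the hypothesis $q>10^6$. Without it, the analytic half of our argument still reduces the terms $o(1)$ in \eqref{old1} and \eqref{old2} to $O(1/\log_q d)$, in parallel with \cite{CM}.

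\begin{theorem}\label{Thm4}
Let $q$ be any odd prime power, let $n\ge0$, and let $d$ be large. The inequalities of Theorem \ref{Thm2} hold for every $D\in\mathcal H_d$ if $\log_q(1.01\,d)$ is replaced by $\log_q d-3$.
\end{theorem}

Our proof that the error term of Theorem \ref{Thm1} cannot be reduced is valid for every odd $q$. This suggests the following.

\begin{question}
Do Theorems \ref{Thm1} and \ref{Thm3} hold for every odd $q$?
\end{question}

\subsection{Beyond the explicit formula}

\subsubsection{An obstruction}
The proofs of \eqref{old1} and \eqref{old2} in \cite{CDDIR} use only that the numbers
\[
c_k:=\frac1{2g}\sum_{j=1}^{2g}e(k\theta_j)
\]
are the Fourier coefficients of a probability measure and satisfy $|c_k|\le q^{k/2}/(2g)$. This information cannot give Theorem \ref{Thm1}. Indeed, let $\rho=q^{-1/2}$ and $b(z)=z^{N-1}(z+\rho)/(1+\rho z)$, with $N\ge2$. The expansion $(1-b)/(1+b)=1+2\sum_{k\ge1}\tilde c_kz^k$ defines the Fourier coefficients of a symmetric probability measure with $|\tilde c_k|\le q^{(k-N)/2}$. By the concavity of $\tanh$ one has $b(e^{-s})\ge e^{-sb'(1)}$ for $s>0$. The integral of $\log2|\sin\pi\theta|$ against this measure is thus
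\[
\int_0^\infty\frac{b(e^{-s})}{1+b(e^{-s})}\dd s\ \ge\ \frac{\log 2}{b'(1)}=\frac{\log2}{N-2/(\sqrt q+1)}.
\]
For $d=q^{N/2}$ this corresponds to a positive term of order $d/(\log d)^2$ in \eqref{old1}.

\subsubsection{Strategy}
The proof has three parts.

(i) We show that the extremal majorants of degree $N-1$ leave room to subtract a multiple of $\sin^2\pi(N\theta-\xi)$. This improves the bound by an amount proportional to $1-|c_N|$.

(ii) We show that $|c_N|$ stays away from $1$ when $q^{N/2}$ is close to $2g$, unless $D$ is exceptional. Over prime fields a saving of this type goes back to Korobov \cite{Kor}, and our starting point is the geometric form of Stepanov's method due to St\"ohr and Voloch \cite{SV}. In fixed characteristic their determinant may vanish identically, and the work lies in deducing the shape of $D$ when it does. The extreme case, of a maximal hyperelliptic curve of genus exactly $(\sqrt Q-1)/2$ over $\F_Q$, was treated by Garcia and Tafazolian \cite{GT}.

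(iii) We compute the exceptional $L$-functions by means of Gauss sums, in the classical way.

The gain from (i) and (ii) has to exceed a loss of relative size about $2/\sqrt q$ caused by $c_{N-1},c_{N-2},\dots$. This is where we need $q$ to be large.

\section{Auxiliary results}

\subsection{Power sums}
Let $\eta_k$ be the quadratic character of $\F_{q^k}$. Logarithmic differentiation of the Euler product of $\mathcal L(u,\chi_D)$ gives, for $k\ge1$,
\begin{equation}\label{trace}
2g\,c_k=-q^{-k/2}\sum_{x\in\F_{q^k}}\eta_k(D(x)),\qquad\text{and hence}\qquad |c_k|\le\min\Big\{1,\frac{q^{k/2}}{2g}\Big\}.
\end{equation}

\subsection{Representation formulas}
All our functions can be expressed through the kernels
\begin{equation}\label{G}
G(\theta):=\re\Big(\gamma\sum_{k\ge1}\frac{e(k\theta)}{k^{n+1}}\Big)=\int_0^\infty\re\Big(\frac{\gamma s^n}{n!}\,\frac{e(\theta)}{e^s-e(\theta)}\Big)\dd s .
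\end{equation}
Set
\[
F(\theta):=\sum_{j=1}^{2g}G(\theta-\theta_j),\qquad \CC:=\sup G>0.
\]
For $(n,\gamma)=(0,-1)$ we have $G(\theta)=\log2|\sin\pi\theta|$, so that $\CC=\log 2$ and $F$ is the left-hand side of \eqref{old1}. For $n\ge0$ and $\gamma=\pm(-i)^{n+1}$, formula \eqref{Sn} and the Fourier series of $\mathcal B_{n+1}$ give
\[
\pm S_n(\theta,\chi_D)=\frac{2}{(2\pi)^{n+1}}\,F(\theta),\qquad \frac{A_n^\pm}{(2\pi)^n}=\frac{2}{(2\pi)^{n+1}}\cdot\frac{\CC}{2^{n+1}}.
\]
We only consider these pairs $(n,\gamma)$. In every case, the main term of the bound for $F$ is $\CC\,d/(2\log_qd)^{n+1}$. For each integer $K\ge1$ we have
\begin{equation}\label{mult}
\sum_{l=0}^{K-1}G\Big(\theta+\frac lK\Big)=K^{-n}\,G(K\theta).
\end{equation}

\subsection{Extremal trigonometric polynomials}
The polynomial $U$ in the next proof is the extremal majorant of \cite{Car,CV,Vaa}; see also \cite{Lit}. Its construction by superposition over $s$ is in the spirit of \cite{CV,CM}. What we need in addition is a sharp lower bound for $U-G$.

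\begin{lemma}\label{LemMaj}
Let $N$ be large in terms of $n$, and put $\lambda:=(n+1)\,\CC\,N^{-n-2}$. There is a real trigonometric polynomial $V\ge G$ of degree at most $N$, with coefficients $O(1)$, such that
\begin{gather}
\widehat V(0)=\frac{\CC}{N^{n+1}}-\frac\lambda2+O(N^{-n-3}),\qquad |\widehat V(N)|=\frac\lambda4+O(N^{-n-3}),\notag\\
|\widehat V(N-j)|=j\lambda+O(j^2N^{-n-3})\qquad(1\le j\le N/2).\label{edge}
\end{gather}
\end{lemma}

\begin{proof}
We shall find $\xi\in\R$, a number $\lambda'=\lambda(1+O(1/N))$, and a real trigonometric polynomial $U$ of degree less than $N$, whose coefficients satisfy \eqref{edge}, such that $\widehat U(0)=\CC N^{-n-1}$ and
\begin{equation}\label{gap}
U(\theta)-G(\theta)\ge\lambda'\sin^2\pi(N\theta-\xi)\qquad(0<\theta<1).
\end{equation}
Then $V(\theta)=U(\theta)-\lambda'\sin^2\pi(N\theta-\xi)$ has the required properties. Indeed, $V(0)\ge G(0)$ follows by taking a one-sided limit, and $V\ge G$ implies $|\widehat V(k)-\widehat G(k)|\le\widehat V(0)$.

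\smallskip

\noindent{\it The sawtooth function.} Let $n=0$ and $\gamma=-i$, so that $\CC=\pi/2$; the case $\gamma=i$ follows by reflection. Let $\Psi$ be the difference between Beurling's majorant and the signum function, that is,
\[
\Psi(x)=2\Big(\frac{\sin\pi x}{\pi}\Big)^2\times
\begin{cases} x^{-1}-\sum_{l\ge1}(x+l)^{-2},& x>0,\\ \sum_{l\ge0}(|x|+l)^{-2}-|x|^{-1},&x<0.\end{cases}
\]
By \cite[\S2]{Vaa}, $\widehat\Psi(0)=1$ and $\widehat\Psi(t)=\max\{1-|t|,0\}+(J(t)-1)/(\pi it)$ for $t\neq0$, where $J(t)=\pi t(1-|t|)\cot\pi t+|t|$ for $0<|t|<1$ and $J(t)=0$ for $|t|\ge1$. Hence $U(\theta):=G(\theta)+\frac\pi2\sum_{l\in\Z}\Psi(N(\theta+l))$ agrees on $(0,1)$ with the trigonometric polynomial whose coefficients are $\widehat U(0)=\pi/(2N)$ and
\[
\widehat U(k)=\frac{\pi}{2N}\Big(1-\frac{|k|}N\Big)+\frac{J(k/N)}{2ik}\qquad(0<|k|<N).
\]
Since $J(1-t)\ll t^2$ for $0\le t\le\frac12$, we obtain \eqref{edge}.

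For $x>0$, convexity gives $\sum_{l\ge1}(x+l)^{-2}\le(x+\frac12)^{-1}$ and $\sum_{l\ge0}(x+l)^{-2}\ge x^{-1}+\frac12x^{-2}$. Thus $\Psi(x)\ge\pi^{-2}(1+|x|)^{-2}\sin^2\pi x$. The function $\sum_{l}(|\theta+l|+1/N)^{-2}$ is convex on $[0,1]$ and symmetric about $\frac12$, where it equals $\pi^2+O(1/N)$. This proves \eqref{gap} with $\xi=0$.

\smallskip

\noindent{\it The other kernels.} Choose $\xi$ with $G(\xi)=\CC$, and put $\omega=e(\xi)$. If $\gamma=\pm1$, then $\omega=\gamma$ by \eqref{G}. If $\gamma=\pm i$, then $n\ge2$, $G$ is odd, and $\omega\ne1$. With $z=e(\theta)$, define
\[
\Pi(z):=2-\bar\omega z^N-\omega z^{-N}=4\sin^2\pi(N\theta-\xi),\qquad
\kappa(s):=-\frac{\gamma s^n}{n!\,\Pi(e^s)}=\frac{\gamma s^n}{n!}\,\frac{\omega e^{-Ns}}{(1-\omega e^{-Ns})^2}.
\]
Then
\begin{equation}\label{moments}
\int_0^\infty\im\kappa\dd s=0,\qquad\int_0^\infty s\re\kappa\dd s=\lambda,\qquad\int_0^\infty s^2e^{Ns/2}|\kappa|\dd s\ll N^{-n-3}.
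\end{equation}
The first relation is trivial if $\gamma=\pm1$, when $\kappa>0$, and otherwise it says that $G'(\xi)=0$. The second follows from \eqref{G} on integrating by parts, and the third by scaling. For $0<\theta<1$ put
\[
w(\theta):=\frac12\int_0^\infty\re\Big(\kappa(s)\,\frac{e^s+z}{e^s-z}\Big)\dd s
=\frac12\int_0^\infty\frac{\re\kappa(s)\sinh s-\im\kappa(s)\sin2\pi\theta}{\cosh s-\cos2\pi\theta}\dd s,
\]
and let $U:=G+\Pi w$. By \eqref{G}, $U$ is the integral over $s>0$ of the real part of
\begin{multline*}
\frac{\kappa}{2}\Big(\big(\Pi(z)-\Pi(e^s)\big)\frac{e^s+z}{e^s-z}+\Pi(e^s)\Big)\\
=\kappa\Big(1-\omega e^{-Ns}+\frac{\bar\omega z^N-\omega z^{-N}}2+\sum_{j=1}^{N-1}\big(\bar\omega e^{js}z^{N-j}-\omega e^{-js}z^{j-N}\big)\Big).
\end{multline*}
So $U$ is a trigonometric polynomial with $\widehat U(0)=\CC N^{-n-1}$, with $\widehat U(\pm N)=0$ by \eqref{moments}, and with
\[
\widehat U(N-j)=\bar\omega\int_0^\infty\big(\re\kappa(s)\sinh js+i\im\kappa(s)\cosh js\big)\dd s\qquad(0<j<N).
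\]
Expanding in powers of $s$ and using \eqref{moments}, we obtain \eqref{edge} and also
\begin{equation}\label{wfar}
w(\theta)=\frac\lambda4\Big(\frac1{\sin^2\pi\theta}+O\Big(\frac1N\Big)\Big)\qquad(\tfrac14\le\theta\le\tfrac34).
\end{equation}
If $\gamma=\pm1$, then $\kappa>0$ gives $w(\theta)\ge w(\frac12)$ for all $\theta$, and \eqref{gap} follows.

Now let $\gamma=\pm i$. The function $w$ is analytic on $(0,1)$, and it extends continuously to $\R/\Z$ because $\Pi(1)\ne0$. It suffices to show that $w\ge\lambda/4$ outside $[\frac14,\frac34]$. Suppose not, and fix $\delta\in(0.3\lambda,0.4\lambda)$ with $\delta\neq w(0)$. By \eqref{wfar}, $w-\delta$ is positive at $\frac14$ and $\frac34$ and negative at $\frac12$. It therefore has at least four zeros, and
\[
H:=U-\delta\,\Pi-G=(w-\delta)\,\Pi
\]
has at least $2N+4$ zeros in $(0,1)$, counted with multiplicity. Now $G$ belongs to $C^{n-1}(\R/\Z)$, and on $(0,1)$ it is a polynomial of degree $n+1$. By Rolle's theorem on the circle, $H^{(n-1)}$ has at least $2N+4$ zeros, a zero at the origin being counted once. Hence $H^{(n+1)}$ has at least $2N+2$ zeros in $(0,1)$. But there it agrees with a trigonometric polynomial of degree at most $N$ with non-zero constant term, a contradiction.
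\end{proof}

\subsection{The exceptional $L$-functions}
Let $d^2=q^N$. Write $N=vK$ with $v$ a power of $2$ and $K$ odd, and put $r=q^{v/2}$. Then $r$ is a power of $p$ and $d=r^K$. For $\ell\mid K$, let $\nu_\ell$ be the number of elements of $\F_d^*$ that have degree $\ell$ over $\F_r$.

\begin{lemma}\label{LemExc}
If $D\in\mathcal H_d$ is exceptional, there is $\theta_0\in\R/\Z$ such that
\begin{equation}\label{exc}
F(\theta_0+\theta)=\sum_{\ell\mid K}\frac{\nu_\ell}{(v\ell)^{n+1}}\,G(v\ell\theta).
\end{equation}
The zero $q^{-1/2}e(\theta_0)$ of $\mathcal L(u,\chi_D)$ has multiplicity $\sum_{\ell\mid K}\nu_\ell/(v\ell)=\mathfrak m$.
\end{lemma}

\begin{proof}
By \eqref{trace} we may assume that $D=x^d+ax$. On $\F_{q^v}=\F_{r^2}$ we have $x^d=x^r$. Hence $(-a)^{r+1}=1$, and $-a=t_0^{r-1}$ for some $t_0\in\F_{r^2}^*$. The set of roots of $D$ is then $\Lambda=t_0\F_d$.

Let $\psi_k(x)=e(\operatorname{Tr}_{\F_{q^k}/\F_p}(x)/p)$ and $\tau_k=\sum_x\eta_k(x)\psi_k(-x)$, so that $\eta_k(y)=q^{-k}\tau_k\sum_t\eta_k(t)\psi_k(ty)$. The trace is invariant under $x\mapsto x^d$, and $a^{d+1}=1$. Therefore $\psi_k(tD(x))=\psi_k(a^dD(t)x^d)$. Summing over $x$, and using the Hasse--Davenport relation $-\tau_k=(-\tau_1)^k$, we get
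\[
2g\,c_k=\big(-\tau_1/\sqrt q\,\big)^k\sum_{t\in\Lambda\cap\F_{q^k}}\eta_k(t).
\]

If $v\nmid k$, then $\F_{q^k}$ has odd degree over $\F_d\cap\F_{q^k}$, so this subfield contains a non-square of $\F_{q^k}$. Multiplication by it permutes $\Lambda\cap\F_{q^k}$, and the sum vanishes. If $k=vk'$, the degree is even and $\Lambda\cap\F_{q^k}=t_0\F_{r^{(k',K)}}$. The sum is then $\eta_v(t_0)^{k'}(r^{(k',K)}-1)$.

Choose $\theta_0$ with $e(v\theta_0)=(-\tau_1/\sqrt q)^v\eta_v(t_0)$. For every $k\ge0$ we have shown that
\[
\sum_{j=1}^{2g}e\big(k(\theta_j-\theta_0)\big)=\sum_{\ell\mid K,\ v\ell\mid k}\nu_\ell .
\]
The counting measure of the points $\theta_j-\theta_0$ is thus the sum over $\ell\mid K$ of the uniform measures of mass $\nu_\ell$ on $\frac1{v\ell}\Z/\Z$. This gives the multiplicity, and \eqref{exc} follows from \eqref{mult}. Finally, $\sum_\ell\nu_\ell/\ell$ counts the orbits of $\operatorname{Gal}(\F_d/\F_r)$ on $\F_d^*$, and it equals $v\,\mathfrak m$ by Burnside's lemma.
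\end{proof}

\subsection{Orders of vanishing in characteristic $p$}
Let $\K$ be a function field in one variable over $\overline{\F}_q$, with separating variable $x$. We write $\partial^{(i)}=\partial_x^{(i)}$ for the Hasse derivatives, so that $\partial^{(i)}x^l=\binom li x^{l-i}$. We use the following facts from \cite[\S1]{SV}.

\begin{lemma}\label{LemW}
Let $\mathcal V\subset\overline{\F}_q[X]$ be a vector space with basis $f_0,\dots,f_s$. Let $j_0(\alpha)<\dots<j_s(\alpha)$ be the orders of vanishing of its non-zero elements at $\alpha\in\overline{\F}_q$, and let $\epsilon_0<\dots<\epsilon_s$ be those of $\mathcal V\otimes\overline{\F}_q(x)$ at $X=x$. Then $W=\det\big(\partial^{(\epsilon_i)}f_l(x)\big)$ is a non-zero polynomial. For every $\alpha$ we have $j_i(\alpha)\ge\epsilon_i$ for all $i$, and $\ord_\alpha W\ge\sum_i(j_i(\alpha)-\epsilon_i)$.
\end{lemma}

The next lemma is a form of the $p$-adic criterion of \cite[\S1]{SV}, adapted to Pad\'e approximants.

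\begin{lemma}\label{LemP}
Let $\varphi\in\K$ and $\Phi=\sum_{i\ge0}\partial^{(i)}\varphi\cdot(X-x)^i$. Let $A,B\in\overline\K[X]$ have degrees at most $a$ and $b$, with $A(x)\neq0$. Suppose that $f=B+A\Phi$ has order exactly $R\ge1$ at $X=x$. Then the largest power of $p$ dividing $R$ is at least $R-a-b$.
\end{lemma}

\begin{proof}
The pairs $(A,B)$ for which the order is at least $R$ form a vector space defined over the infinite field $\K$, and the other hypotheses exclude two hyperplanes. So we may assume that $A,B\in\K[X]$.

Extend the Hasse derivatives to $\K[[X-x]]$ by treating $X$ as a constant. The Leibniz rule and the identity $\partial^{(i)}\partial^{(l)}=\binom{i+l}{l}\partial^{(i+l)}$ give $\partial^{(j)}\Phi=0$ for all $j\ge1$. Now let $j$ be the largest power of $p$ dividing $R$. Then $\partial^{(j)}f=B_1+A_1\Phi$ with $\deg A_1\le a$ and $\deg B_1\le b$. This series has order exactly $R-j$, since $p\nmid\binom Rj$. The polynomial $AB_1-A_1B=A\,\partial^{(j)}f-A_1f$ therefore has order exactly $R-j$ at $X=x$, while its degree is at most $a+b$.
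\end{proof}

\section{Hyperelliptic curves close to the Weil bound}

The following result is the arithmetic input in our proofs. It holds for every odd $q$.

\begin{proposition}\label{Prop}
Let $g$ exceed a suitable absolute constant, and let $D\in\mathcal H_d$. Suppose that $q^{N/2}\le2.06\,g$ and $|c_N|\ge0.985$ for some $N\ge1$. Then $D$ is exceptional.
\end{proposition}

\begin{proof}
Put $Q=q^N$ and $T=\big|\sum_{x\in\F_Q}\eta_N(D(x))\big|$. By \eqref{trace} we have $1.97\,g\sqrt Q\le T\le Q$, so that
\[
\sigma:=\sqrt Q/g\in[1.97,\,2.06].
\]
Choose $\varepsilon\in\F_Q^*$ so that the curve $C:y^2=\varepsilon D(x)$ has $Q+T$ affine points over $\F_Q$. Its smooth model has genus $g$ and a single point $\infty$ at infinity. Let $\K=\overline{\F}_q(x,y)$, and write $Z\mapsto\bar Z$ for the hyperelliptic involution.

\smallskip

\noindent{\it Step 1: many determinants vanish.} Let $g<M\le3g$. The functions on $C$ whose only pole is at $\infty$, of order at most $M+g$, have the basis
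\[
x^i\quad(0\le 2i\le M+g),\qquad x^iy\quad(0\le 2i\le M-g-1).
\]
Let $\mathbf f$ be the row formed by these $M+1$ functions. For a separating variable $t$, let $\Delta_M$ be the determinant with rows
\[
\mathbf f^{\,Q},\quad \mathbf f,\quad\partial_t^{(1)}\mathbf f,\quad\dots,\quad\partial_t^{(M-1)}\mathbf f ,
\]
the power being taken entrywise. Replacing $t$ by $t'$ multiplies $\Delta_M$ by $(\mathrm dt/\mathrm dt')^{M(M-1)/2}$, and replacing $\mathbf f$ by $\varphi\mathbf f$ multiplies it by $\varphi^{Q+M}$; see \cite[\S2]{SV}. Suppose that $\Delta_M\neq0$. Computed in local parameters, with the pole of $\mathbf f$ at $\infty$ cleared, it defines an effective divisor of degree $(Q+M)(M+g)+(g-1)M(M-1)$.

At an affine $\F_Q$-rational point, take a local parameter $t$ defined over $\F_Q$. Then $\mathbf f^{\,Q}=\mathbf f(t^Q)=\sum_i(t^Q-t)^i\,\partial_t^{(i)}\mathbf f$. A row operation shows that $\Delta_M$ has order at least $M$ there.

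At a point $(\alpha,0)$, pass to the basis $(x-\alpha)^i$, $(x-\alpha)^iy$ by column operations. Its orders $j_0<\dots<j_M$ are distinct, and at most $(M-g+1)/2$ of them are odd. Hence $j_i\ge\max\{i,\,2i-(M-g+1)\}$. Expanding along the first row, whose entries are regular, we see that $\Delta_M$ has order at least $\sum_{i<M}(j_i-i)\ge\frac12(g-1)(g-2)$. Altogether,
\[
M(Q+T-d)+\tfrac12d(g-1)(g-2)\le(Q+M)(M+g)+(g-1)M(M-1).
\]
Thus $MT\le g(Q+M^2-g^2)+O(g^2)$ and, with $u=M/g$,
\[
u^2-1.97\,\sigma u+\sigma^2-1\ge-O(1/g),
\]
where the implied constants are absolute. The left-hand side is convex in $u$ and in $\sigma$, and it is less than $-0.001$ at the four points with $u\in\{1.1,\,2.88\}$ and $\sigma\in\{1.97,\,2.06\}$. We conclude that
\begin{equation}\label{range}
\Delta_M=0\qquad\text{for all integers } M \text{ with }\quad1.1\,g\le M\le2.88\,g.
\end{equation}

\smallskip

\noindent{\it Step 2: a short relation in the Jacobian.} We now regard $C$ as a curve over $\overline\K$, with coordinates $X,Y$. It carries the distinct points $P=(x,y)$, $\bar P$ and $P'=(x^Q,y^Q)$. Call an effective divisor $E$ {\it reduced} if $\deg E\le g$ and $E$ contains neither $\infty$ nor a divisor $Z+\bar Z$. Each class of degree zero contains exactly one divisor $E-(\deg E)\infty$ with $E$ reduced \cite[\S2]{Can}.

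Let $E_M$ be the reduced divisor of the class $(M+1)\infty-MP-P'$. For $M$ as in \eqref{range}, some non-zero linear combination of our basis vanishes on $MP+P'$. It has $g-1$ further zeros, as a section of $\mathcal O((M+g)\infty)$. Since $Z+\bar Z\sim2\infty$, it follows that $\deg E_M\le g-1$.

For the smallest $M$ in \eqref{range}, we can define an integer $R$, and an effective divisor $E$ containing neither $P$ nor $\bar P$, by
\begin{equation}\label{valley}
E_M=\begin{cases}E+(R-M)P,&M\le R,\\ E+(M-R)\bar P,&M\ge R.\end{cases}
\end{equation}
If \eqref{valley} holds for some $M$ in the range, then its right-hand side at $M+1$ lies in the correct class and has degree at most $g$. It is therefore reduced, and equal to $E_{M+1}$. So \eqref{valley} holds throughout \eqref{range}. With $m:=\deg E+1$ we obtain $m+|M-R|\le g$ in that range, whence
\[
R+m\le2.1\,g+1,\qquad R-m\ge1.88\,g-1 .
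\]

The divisor $RP+P'+E-(R+m)\infty$ is the divisor of a function $B(X)+A(X)Y$. This function has order exactly $R$ at $P$. It does not vanish at $\bar P$, so $A(x)\neq0$. Its pole at $\infty$ gives
\begin{equation}\label{degs}
2\deg B\le R+m,\qquad 2\deg A\le h:=R+m-d .
\end{equation}
In particular $h\ge0$. Moreover,
\[
2h+m-\tfrac16R=\tfrac{29}{12}(R+m)-\tfrac7{12}(R-m)-2d\le3.98\,g+3-2d,
\]
and so, for $g$ large,
\begin{equation}\label{small}
2h+m<R/6 .
\end{equation}

\smallskip

\noindent{\it Step 3: specialization at the roots of $D$.} Let $r$ be the largest power of $p$ dividing $R$. Lemma \ref{LemP} with $\varphi=y$ gives $r\ge(R-m-h)/2>R/3$. Hence $R=r$ or $R=2r$.

The expansion of $Y/y$ at $P$ is $\Theta^{1/2}=\Theta^{(r+1)/2}(\Theta^r)^{-1/2}$, where $\Theta=D(X)/D(x)$ and $\Theta^r\equiv1$ modulo $(X-x)^r$. Up to a factor in $\K^*$, it is therefore congruent modulo $(X-x)^R$ to
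\[
H_x(X):=\begin{cases}D(X)^{(r+1)/2},&R=r,\\ D(X)^{(r+1)/2}\big(3D(x)^r-D(X)^r\big),&R=2r.\end{cases}
\]
So the congruence $AH_x\equiv B \pmod{(X-x)^R}$ has a non-zero solution subject to \eqref{degs}. This is a linear system with coefficients in $\overline{\F}_q[x]$. It still has a non-zero solution $(A_\alpha,B_\alpha)$ when $x$ is specialized to a root $\alpha$ of $D$. Here $A_\alpha\ne0$, because $\deg B_\alpha<R$.

If $R=2r$, the order of $A_\alpha H_\alpha$ at $\alpha$ lies between $3R/4$ and $3R/4+(h+1)/2<R$. Then $B_\alpha$ is non-zero and has the same order, which contradicts \eqref{degs} and \eqref{small}. Thus $R$ is a power of $p$.

It follows that $B_\alpha=(X-\alpha)^{(R+1)/2}C_\alpha$ for a polynomial $C_\alpha$, and that
\[
C_\alpha\equiv A_\alpha\Big(\frac{D}{X-\alpha}\Big)^{(R+1)/2}\pmod{(X-\alpha)^{(R-1)/2}}.
\]
We square this, and note that $(D/(X-\alpha))^R$ is a non-zero constant modulo $(X-\alpha)^R$. After rescaling $A_\alpha$ we obtain, for every root $\alpha$ of $D$,
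\begin{equation}\label{local}
A_\alpha^2\,D\equiv(X-\alpha)\,C_\alpha^2\pmod{(X-\alpha)^{(R+1)/2}},\qquad 2\deg A_\alpha\le h,\quad 2\deg C_\alpha+1\le m .
\end{equation}
Also $C_\alpha\neq0$, since the left-hand side has order at most $h+1$ at $\alpha$.

\smallskip

\noindent{\it Step 4: a small multiple of $D$ is lacunary.} Apply Lemma \ref{LemW} to the space $\mathcal V$ with basis $X^i$ $(0\le i\le m)$ and $X^iD$ $(0\le i\le h)$. Since $\epsilon_i\ge i$,
\[
\deg W\le\sum_l\deg f_l-\sum_i\epsilon_i\le(h+1)(d-m-1)<(h+1)d .
\]
Some root $\alpha$ of $D$ therefore has $\ord_\alpha W\le h$. By \eqref{local} we have $j_s(\alpha)\ge(R+1)/2$, and so $\epsilon_s>R/2-h$.

Take an element $\tilde B+\tilde AD$ of $\mathcal V\otimes\overline{\F}_q(x)$ with order $\epsilon_s$ at $X=x$. As $\epsilon_s>m+h$, we have $\tilde A\neq0$, and $(X-x)^i$ divides $\tilde B$, where $i$ is the order of $\tilde A$ at $x$. Divide by $(X-x)^i$ and apply Lemma \ref{LemP} with $\varphi=D(x)$. By \eqref{small}, the largest power of $p$ dividing $\epsilon_s-i$ is at least
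\[
\epsilon_s-i-(h+m-2i)>R/2-2h-m>R/3 .
\]
Since $R$ is a power of $p\ge3$, this power is at least $R$. Hence $j_s(0)\ge\epsilon_s\ge R$. In other words, there are $U_1,U_2,U_3\in\overline{\F}_q[X]$ with $U_1U_2\neq0$ and
\begin{equation}\label{lac}
U_1D=U_2X^R+U_3,\qquad\deg U_1\le h,\quad\deg U_2\le h+d-R=m,\quad\deg U_3\le m .
\end{equation}

\smallskip

\noindent{\it Step 5: $D$ is a trinomial.} We have $X^R\equiv\alpha^R$ modulo $(X-\alpha)^R$. From \eqref{local} and \eqref{lac} we get
\[
A_\alpha^2(\alpha^RU_2+U_3)\equiv(X-\alpha)\,C_\alpha^2\,U_1\pmod{(X-\alpha)^{(R+1)/2}}.
\]
Both sides have degree at most $h+m$, so they are equal. Thus, for every root $\alpha$ of $D$,
\begin{equation}\label{square}
U_1\cdot(\alpha^RU_2+U_3)\ \text{ is }\ (X-\alpha)\ \text{ times a non-zero square in }\overline{\F}_q(X).
\end{equation}

Let $\rho=-U_3/U_2$. For distinct roots $\alpha,\beta$ of $D$, \eqref{square} shows that $(\rho-\alpha^R)/(\rho-\beta^R)$ has odd order at exactly two points of the projective line. In particular $\rho$ is not constant. Write $\rho=\rho_0^{\,p^i}$ with $\rho_0$ separable; note that $p^i\deg\rho_0\le m$. The map $\rho_0$ has at most $2m-2$ branch values, so we can choose $\alpha,\beta$ such that $\alpha^{R/p^i}$ and $\beta^{R/p^i}$ are not among them. The quotient above then has odd order at $2\deg\rho_0$ points. Hence $\deg\rho_0=1$. Counting distinct zeros in
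\[
U_1D=U_2\,\big(X^{R/p^i}-\rho_0\big)^{p^i}
\]
gives $d\le m+R/p^i+1$, which forces $i=0$.

We can now write $U_2=U_4\ell_2$ and $U_3=U_4\ell_3$, where $\ell_2,\ell_3$ are linearly independent polynomials of degree at most one. Choose a root $\alpha$ of $D$ at which $U_1U_4$ does not vanish. By \eqref{square}, $\alpha^R\ell_2+\ell_3$ is a non-zero constant multiple of $X-\alpha$, and hence $U_1U_4$ is a square. By \eqref{lac}, $D$ differs from $D_0:=\ell_2X^R+\ell_3$ by a square factor in $\overline{\F}_q(X)$. But $D_0$ is square-free, since $\ell_2D_0'-\ell_2'D_0=\ell_2\ell_3'-\ell_2'\ell_3$ is a non-zero constant. So $D$ and $D_0$ are proportional. As $d$ and $R$ are odd, we conclude that $d=R$ and
\[
D=X^d+aX+b\qquad\text{with } a\in\F_q^*,\ b\in\F_q .
\]

\smallskip

\noindent{\it Step 6: conclusion.} The ratio $Q/d^2$ is an integral power of $p$ lying in $(0.9,\,1.1)$, so $Q=d^2$. The map $t\mapsto t^d+at$ is a non-zero endomorphism of the $\F_d$-plane $\F_Q$. It is not bijective, since $T\ne0$. Hence $-a$ is a $(d-1)$-th power in $\F_Q^*$, so that $a^{d+1}=1$, and $D$ maps $\F_Q$ onto an affine $\F_d$-line, taking each value $d$ times.

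The character $\eta_N$ is trivial on $\F_d^*$. It thus defines a function on the $d+1$ lines through the origin, with values $\pm1$ and sum zero. An affine line that misses the origin meets exactly $d$ of these lines, once each, and this would give $T=d$, which is too small. So $D$ has a root $t\in\F_Q$. From $t^d=-at-b$ and $t^{d^2}=t$ we get $b^d=a^db$. Then $c=-b/(2a)\in\F_q$ is a root of $D$, and $D=(X-c)^d+a(X-c)$.
\end{proof}

\section{Proofs of Theorems \ref{Thm1}, \ref{Thm2}, \ref{Thm3} and \ref{Thm4}}

We treat all the kernels \eqref{G} at once.

\subsection{Proofs of Theorems \ref{Thm2} and \ref{Thm4}}
Let $N$ be the integer for which
\[
\mu:=\frac{q^{N/2}}{2g}\in\Big[\frac13,\frac{\sqrt q}{3}\Big).
\]
By \eqref{trace}, $|c_{N-j}|\le\mu\,q^{-j/2}$. We apply Lemma \ref{LemMaj}. The frequencies below $N/2$ contribute $O(q^{-N/4})$, and $\sum_{j\ge1}jq^{-j/2}=\sqrt q/(\sqrt q-1)^2$. Therefore
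\[
\frac{F(\theta)}{2g}\le\widehat V(0)+2\sum_{k=1}^N|\widehat V(k)|\,|c_k|
\le\frac{\CC}{N^{n+1}}-\lambda\Big(\frac{1-|c_N|}{2}-\frac{2\mu\sqrt q}{(\sqrt q-1)^2}\Big)+O(N^{-n-3}).
\]
Since $\lambda=(n+1)\CC N^{-n-2}$ and $N=2\log_qd+2\log_q\mu+O(1/d)$, this can be written as
\begin{equation}\label{master}
F(\theta)\le\frac{\CC\,d}{\big(2\log_qd+\tau+O(1/N)\big)^{n+1}},\qquad
\tau:=2\log_q\mu+\frac{1-|c_N|}{2}-\frac{2\mu\sqrt q}{(\sqrt q-1)^2}.
\end{equation}
For every $q\ge3$ we have $\tau\ge-2-2/(\sqrt3-1)^2>-5.8$. This proves Theorem \ref{Thm4}.

\smallskip

Now let $q>10^6$, and let $D$ be non-exceptional. Then $\log q>13.8$ and
\[
\tau-2\log_q1.01\ \ge\ \tau^*:=2\log_q\frac{\mu}{1.01}+\frac{1-|c_N|}{2}-\frac{2.005\,\mu}{\sqrt q}.
\]
By \eqref{master}, Theorem \ref{Thm2} follows if $\tau^*$ is bounded below by a positive number depending only on $q$.

Suppose first that $\mu\ge1.03$. We discard the middle term of $\tau^*$. What remains is concave in $\mu$, so it suffices to check the endpoints. At $\mu=\sqrt q/3$ it exceeds $0.17$. At $\mu=1.03$ it exceeds $0.039/\log q-2.07/\sqrt q$, which is positive because $\sqrt q/\log q>72$.

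Suppose next that $\mu<1.03$. By \eqref{trace} and Proposition \ref{Prop}, we have $|c_N|\le\mu':=\min\{\mu,\,0.985\}$. Hence
\[
\tau^*\ge\frac{2}{13.8}\log\frac{\mu'}{1.01}+\frac{1-\mu'}{2}-0.0021 .
\]
The right-hand side is concave in $\mu'$. It exceeds $0.17$ at $\mu'=\frac13$, and $0.0017$ at $\mu'=0.985$. This proves Theorem \ref{Thm2}. \qed

\subsection{Proof of Theorem \ref{Thm1}}
For the upper bounds we may assume that $d$ is large and, by Theorem \ref{Thm2}, that $D$ is exceptional. Let now $N=2\log_qd=vK$, as in Lemma \ref{LemExc}. Since $\nu_{K/j}\le d^{1/j}$ and $K$ is odd, \eqref{exc} gives
\[
F(\theta)\le\frac{\CC}{N^{n+1}}\sum_{j\mid K}j^{n+1}d^{1/j}\le\frac{\CC}{N^{n+1}}\big(d+3^{n+1}d^{1/3}+N^{n+2}d^{1/5}\big)=\frac{\CC\,d}{N^{n+1}}\big(1+O(d^{-2/3})\big).
\]

To see that the error term is optimal, let $v\ge2$ run over the powers of $2$, and take $K=3$ and $D=x^d+x$. Then $r=d^{1/3}$, and \eqref{exc} reads
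\[
F\Big(\theta_0+\frac tv\Big)=\frac{(d-r)\,G(3t)+3^{n+1}(r-1)\,G(t)}{N^{n+1}}.
\]
If $\gamma=\pm1$, then $G(t)=G(3t)=\CC$ when $e(t)=\gamma$. For the sawtooth function, both $G(t)$ and $G(3t)$ tend to $\CC$ as $t\to0$ from the appropriate side. In the remaining cases $\gamma=\pm i$ and $n\ge2$. Let $G(\xi)=\CC$, and consider the three solutions of $3t=\xi$ in $\R/\Z$. By \eqref{mult}, the three values $3^{n+1}G(t)$ add up to $3\CC$. By \eqref{G}, $G(t)$ has the sign of $\mp\sin2\pi t$, so one of these values is not positive. Another is then at least $3\CC/2$. In every case,
\[
\sup_\theta F(\theta)\ge\frac{\CC}{(2\log_qd)^{n+1}}\Big(d+\frac{d^{1/3}-3}{2}\Big),
\]
which completes the proof. \qed

\subsection{Proof of Theorem \ref{Thm3}}
By Lemma \ref{LemExc}, all exceptional polynomials in $\mathcal H_d$ give the same value of $\sup F$. For them the numbers $e(N\theta_j)$ are all equal, and \eqref{mult} yields
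\begin{equation}\label{avg}
\sup_\theta F(\theta)\ge\sup_\theta\frac1N\sum_{l=0}^{N-1}F\Big(\theta+\frac lN\Big)=\frac{2g\,\CC}{N^{n+1}}.
\end{equation}
For large $d$ this exceeds the bound $\CC\,d/(N+2\log_q1.01)^{n+1}$ of Theorem \ref{Thm2}. The maximizers of $\sup F$ are therefore exactly the exceptional polynomials.

For the modulus, every term of \eqref{exc} attains its maximum at $\theta=1/(2v)$, and so $\max F=\mathfrak m\log2$. For the argument, every term approaches its supremum as $\theta\to0$ from one side, and so $\sup\pm S=\mathfrak m/2$. Finally, the jump of $S$ at a zero equals the multiplicity of that zero. This multiplicity is thus at most $2\sup|S|$, which equals $\mathfrak m$ for exceptional $D$ and is smaller otherwise. By Lemma \ref{LemExc}, the value $\mathfrak m$ is attained for every exceptional $D$. \qed

\medskip

\noindent{\sc Remark}: The constant $1.01$ in Theorem \ref{Thm2} cannot be replaced by any number larger than $2$. Take $D=x^d+1$ with $2d-1=q^k$ and $k$ even. The curve $y^2=D(x)$ is covered by the Hermitian curve $Y^{2d}=X^{2d}+1$, and is therefore maximal over $\F_{q^{2k}}$. Hence $e(2k\theta_j)=-1$ for all $j$, and \eqref{avg} holds with $N=2\log_q(2d-1)$.

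\end{document}
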